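\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\el}{\mathbb L}
\newcommand{\lz}{\el^0_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bar e}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\conv}{\operatorname{conv}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\sc Walrasian equilibria under convex compactness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
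\end{center}

\begin{quote}
{\bf Abstract.}
We give a necessary and sufficient condition for the existence of Walrasian
equilibria in economies with infinitely many agents and commodities. Bundles
are non-negative random variables, the agents form an arbitrary probability
space, and the aggregate production set is only assumed to be convexly
compact. Consumption is unbounded. Preferences need not be proper or
Mackey-continuous, so logarithmic and power utilities are covered. An
equilibrium exists for every regular profile of preferences if and only if
small coalitions cannot corner the market. Even when they can, an equilibrium
exists after an arbitrarily small redistribution of wealth.

We show that this existence theorem holds for continuous preferences on
$\el^r_+$ exactly when $r<1$, and that for expected utilities the Inada
condition at infinity is necessary and sufficient. A version without
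convexity of preferences is proved for saturated spaces of agents.
\end{quote}

{\footnotesize
\noindent{\em JEL Codes:} C62, D51, D53

\noindent{\em Mathematics Subject Classification:} Primary 91B50; Secondary 46N10, 46A16

\noindent{\em Keywords:} convex compactness, Walrasian equilibrium, measure
space of agents, convergence in probability, Inada conditions
}

\section{Introduction}

\v Zitkovi\'c \cite{Zit} introduced convex compactness and showed that a
closed convex set of non-negative random variables has this property exactly
when it is bounded in probability. His aim was a general equilibrium theory
in the space $\lz$, able to treat the standard utility functions of finance,
which need not be Mackey-continuous. He proved an abstract excess-demand
theorem and left the construction of equilibria open. That theorem requires
certain sets of prices, defined by the aggregate excess demand, to be convex,
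and this does not follow from the convexity of preferences. In this paper we
construct Walrasian equilibria in $\lz$ from the primitives, for any number
of agents, and determine when this can be done.

Existence is well understood when only one side of the economy is infinite.
Aumann \cite{Aum} treated a continuum of agents and finitely many goods.
Bewley \cite{Bew72} treated finitely many agents with Mackey-continuous
preferences on $\el^\infty_+$, and Mas-Colell \cite{Mas} reached more general
lattices by assuming uniform properness; see \cite{MZ} for a survey. For
finitely many agents, expected utilities with Inada conditions are covered by
\cite{AM,KLS,Dan}.

When both sides are infinite, the known theorems are much more restrictive.
Most of them confine each agent to a weakly or weak-$*$ compact consumption
set \cite{KY,Pod,MdR,KS16,KS17,JL}, which excludes the positive cone; see
also \cite{Bew91}. Others allow the positive cone but bound, among other
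things, the marginal rates of substitution \cite{Zam,OZ,AMM}, which excludes
the Inada condition at zero. For countably many agents and goods, Wilson
\cite{Wil} proved existence when finitely many agents own a fixed fraction
of the aggregate endowment; see also \cite{Bur}. Examples in
\cite{Wil,Zam,OZ,TY} show that existence can fail in several different ways.

\medskip

Our main result, Theorem~\ref{thm:main}, needs neither compact consumption
sets nor bounds on marginal rates of substitution. Each agent owns a set of
bundles that she can produce, and the aggregate of these sets is convexly
compact. Pure exchange is a special case. Preferences are convex and
monotone, and satisfy weak continuity conditions in probability. We call such
preferences regular. The theorem is as follows.
\begin{quote}
\em An equilibrium exists for every regular profile of preferences if and
only if there is $\delta>0$ such that, at any price, no coalition of measure
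at most $\delta$ holds more than the fraction $1-\delta$ of the total wealth.
\end{quote}
If the condition holds, there is an equilibrium with finite total wealth. If
it fails, there are logarithmic investors with equivalent beliefs who have no
equilibrium, even one with infinite total wealth. For a countable exchange
economy the condition is Wilson's. To the best of our knowledge, neither its
sufficiency for a general space of agents nor its necessity was known. The
condition is automatic for finitely many agents. The result appears to be new
in that case too, because the feasible set need not be order bounded or
weakly compact.

The assumptions on preferences are sharp in two senses. Continuity in
$\el^r$ suffices for $r<1$ and for no $r\geq1$, so existence holds precisely
in the spaces of this scale that are not locally convex. Among expected
utilities with a given concave index $U$, existence holds in general if and
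only if $U'(\infty)=0$.

The proof follows Bewley \cite{Bew72} in approximating by finite-dimensional
economies and discarding the singular part of the limiting price. Limits of
allocations are taken in the sense of Koml\'os \cite{Kom}, a technique
developed for integrals of correspondences by Balder \cite{Bal}. The main
difficulty is that the whole price may become singular, with all the wealth
passing to a vanishing group of agents. Our condition does not prevent this
directly, since the approximating economies need not inherit it. We therefore
first solve the economy in which a fraction $\theta$ of the wealth is shared
equally, and then let $\theta$ tend to zero.

Three restrictions should be kept in mind. Markets for contingent claims are
complete. Producers use only their own resources, so net outputs are
non-negative. Finally, the commodity space is separable, for reasons
explained in \cite{TY}.

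Section~2 describes the model. Section~3 proves the main theorem, and
Section~4 contains the applications and the sharpness results.

\section{Economies in $\lz$}

Let $(\Omega,\FF,\PP)$ be a probability space for which $\el^1$ is separable.
Dates and physical goods may be included in $\Omega$. The cone $\lz$ of
finite non-negative random variables carries the topology of convergence in
probability. A set $K\subseteq\lz$ is \emph{solid} if $0\le z\le y\in K$
implies $z\in K$. In view of \cite[Theorem 3.1]{Zit}, we call $K$
\emph{convexly compact} if it is convex, closed and bounded in probability.
We use this property in its sequential form \cite[Lemma A1.1]{DS}:
\begin{itemize}
\item[(K)] Every sequence $(f_n)$ in a convexly compact set $K$ has
\emph{forward convex combinations}
$\tilde f_n\in\conv\{f_n,f_{n+1},\dots\}$ that converge a.s.\ to an element
of $K$.
\end{itemize}

\subsection{Technologies}

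The agents form a complete probability space $(T,\mathcal T,\mu)$, which may
have atoms. A \emph{family} is a jointly measurable map
$x:T\times\Omega\to[0,\infty)$. We write $x_t=x(t,\cdot)$,
$\int_Sx=\int_Sx_t\,\mu(dt)$ and $\int x=\int_Tx$. Integrals over agents are
taken state by state.

\begin{definition}\label{def:tech}
A \emph{technology} is a collection $(C_t)_{t\in T}$ of convex solid subsets
of $\lz$ with the following properties.
\begin{enumerate}
\item There are families $c^1,c^2,\dots$ such that each $C_t$ is the closure
of $\{c^k_t:k\in\N\}$.
\item Call a family $y$ a \emph{plan} if $y_t\in C_t$ for a.e.\ $t$. The
aggregate set $C=\{\int y: y\text{ is a plan}\}$ is a convexly compact subset
of $\lz$, and contains a strictly positive element.
\end{enumerate}
\end{definition}

A plan multiplied by a random variable with values in $[0,1]$ is again a
plan, so $C$ is solid. A \emph{price} is an element $p$ of $\lz$. Individual
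and total wealth are
\[
w_t(p)=\sup_{y\in C_t}\EE[py]=\sup_k\EE[pc^k_t],\qquad
W(p)=\int_Tw_t(p)\,d\mu .
\]
The two suprema agree by Fatou's lemma. Let each agent choose the best of
$c^1_t,\dots,c^n_t$, and let $n\to\infty$. This gives, for $S\in\mathcal T$,
\begin{equation}\label{eq:support}
\int_Sw_t(p)\,d\mu=\sup\Big\{\EE\Big[p\int_Sy\Big]:y\text{ is a plan}\Big\}.
\end{equation}
In particular $W(p)=\sup_{Y\in C}\EE[pY]$. Boundedness of $C$ in probability
is therefore necessary for any strictly positive price to give finite total
wealth.

\begin{definition}\label{def:NC}
A technology \emph{has no corners} if there is $\delta\in(0,1)$ such that
\[
\int_{T\setminus B}w_t(p)\,d\mu\ \ge\ \delta\,W(p)
\qquad\text{for all $p\in\lz$ and all $B\in\mathcal T$ with $\mu(B)\le\delta$.}
\]
\end{definition}

\begin{example}[{\bf Pure exchange}]
Let $e$ be a family with $0<\be:=\int e<\infty$ a.s., and let $C_t$ be the
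order interval $[0,e_t]$. Then $C=[0,\be]$ and $w_t(p)=\EE[pe_t]$. There are
no corners if and only if, for some $\delta>0$,
\[
\int_{T\setminus B}e\ge\delta\be\quad\text{a.s., whenever }\mu(B)\le\delta .
\]
This holds if $e_t\le b(t)\be$ with $b$ integrable. It also holds if
$e_t\ge a(t)\be$ with $a\ge0$ not a.e.\ zero. For countable $T$ it says that
finitely many agents own a fixed fraction of $\be$.
\end{example}

\subsection{Preferences}

Fix a strictly positive bundle $\be\in C$ and a strictly positive price $q$
with $W(q)<\infty$. Such a price exists because a convex subset of $\lz$ that
is bounded in probability is bounded in $\el^1$ under some equivalent measure
\cite[Lemma 2.3]{BS}. Any choice of the pair $(\be,q)$ is allowed.

\begin{definition}\label{def:reg}
A profile of utility functions $u_t:\lz\to[-\infty,\infty]$ is \emph{regular}
if $t\mapsto u_t(x)$ is measurable for each $x$, and the following hold for
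each $t$.
\begin{itemize}
\item[(P1)] $u_t$ is non-decreasing and quasi-concave.
\item[(P2)] $u_t$ is upper semicontinuous in probability on each set
$\{x:\EE[qx]\le K\}$, $K<\infty$.
\item[(P3)] For every $\eps>0$, we have $u_t(x_n)\to u_t(x)$ whenever
$\eps\be\le x_n\uparrow x\in\lz$, and
\[
\liminf_{\lambda\uparrow1}u_t\big(\lambda x+(1-\lambda)\eps\be\big)\ge u_t(x)
\quad\text{for all }x\in\lz .
\]
\item[(P4)] If $\EE[qx]<\infty$ and $u_t(x)\ge u_t(\eps\be)$ for some
$\eps>0$, then $u_t(x+h)>u_t(x)$ for every $h\in\lz\setminus\{0\}$.
\end{itemize}
\end{definition}

By (P1) and (P2), the sets $\{x:\EE[qx]\le K,\ u_t(x)\ge a\}$ are convexly
compact. By (P4), $u_t(\eps\be)>-\infty$. Applying (P4) at $x+\eps\be/2$ gives
\begin{equation}\label{eq:nonsat}
u_t(x+\eps\be)>u_t(x)\qquad\text{whenever $\EE[qx]<\infty$ and $\eps>0$.}
\end{equation}
A quasi-concave, strictly increasing utility that is continuous in
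probability satisfies (P1)--(P4) for every pair $(\be,q)$. The definition is
weaker than this so as to admit the next example.

\begin{example}[{\bf Expected utility}]\label{ex:EU}
Let $U_t(\omega,\xi)$ be jointly measurable, and finite, concave and strictly
increasing in $\xi>0$. Extend it to $\xi=0$ by continuity. Put
$u_t(x)=\EE[U_t(x)]$, with the value $-\infty$ if the negative part is not
integrable. Let $V_t(\eta)=\sup_{\xi>0}(U_t(\xi)-\xi\eta)$, and assume that
\begin{equation}\label{eq:EU}
\EE[U_t(\eps\be)^-]<\infty\quad\text{and}\quad\EE[V_t(\eps q)^+]<\infty
\qquad\text{for all }\eps>0 .
\end{equation}
Then the profile is regular. Indeed, if $\EE[qx]\le K$, then
\[
\EE[U_t(x)^+\ind A]\le\EE[V_t(\eps q)^+\ind A]+\eps K .
\]
So the positive parts are uniformly integrable, and Fatou's lemma gives (P2).
Monotone convergence and concavity give (P3). In (P4) the value $u_t(x)$ is
finite, so the strict inequality follows from that for $U_t$.

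If $\be=q=1$, condition \eqref{eq:EU} holds for $U_t=Z_tU$ whenever each $Z_t$
is positive and bounded and $U'(\infty)=0$. This includes the logarithm and
all strictly concave power utilities.
\end{example}

\subsection{Equilibria}

\begin{definition}\label{def:eq}
An \emph{equilibrium} consists of a price $p$, a family $x$ and a plan $y$
such that $\int x=\int y$ and, for a.e.\ $t$,
\begin{enumerate}
\item $\EE[py_t]=w_t(p)<\infty$;
\item $x_t$ maximizes $u_t$ over $\{z\in\lz:\EE[pz]\le w_t(p)\}$;
\item $u_t(x_t)>-\infty$ if $w_t(p)>0$.
\end{enumerate}
For $\theta\in[0,1)$, a \emph{$\theta$-equilibrium} is defined in the same
way, except that we require $W(p)<\infty$ and replace $w_t(p)$ in 2 and 3 by
the income
\[
i^\theta_t(p)=(1-\theta)w_t(p)+\theta W(p).
\]
\end{definition}

A $0$-equilibrium is an equilibrium with finite total wealth. Condition 3
only excludes prices at which an agent with positive wealth finds everything
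affordable infinitely bad. It is automatic when $W(p)<\infty$, since a small
multiple of $\be$ is then affordable.

Replace each bundle $x$ by $x/\be$, each price $p$ by $p\,\EE[q\be]/q$, and
$\PP$ by the measure with density $q\be/\EE[q\be]$. All costs are unchanged.
\emph{In the proofs we may and do assume that $\be=q=1$.} Then $1\in C$, the
set $C$ is bounded in $\el^1$, and $\EE[p]\le W(p)$ for every price $p$.

\section{Existence of equilibria}

\subsection{Passing to the limit}

We use the biting lemma \cite{BC}. It says that a bounded sequence in $\el^1$
has a subsequence $(p_n)$ with the following property: there are $p\in\el^1$
and decreasing sets $A_k$ with $\PP[A_k]\to0$ such that $p_n\to p$ weakly in
$\el^1(\Omega\setminus A_k)$ for each $k$. We call $p$ the \emph{biting
limit}.

In the first lemma, $m_n$ plays the role of income and $x^n$ is approximately
optimal at the price $p_n$.

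\begin{lemma}\label{lem:limit}
Let the profile be regular. Suppose that prices $p_n$, families $x^n$ and
measurable functions $m_n:T\to[0,\infty)$ satisfy the following conditions.
\begin{itemize}
\item[(a)] $\EE[p_n]\le2$, and $\mu(m_n\ge\eta)\ge\eta$ for some $\eta>0$ and
all $n$.
\item[(b)] $\int x^n\le Y_n+r_n$, where $Y_n\in C$, $r_n\in\el^1_+$ and
$\EE[r_n]\to0$.
\item[(c)] For a.e.\ $t$ the following holds. Let $z\in\lz$ be bounded and
bounded away from zero, let $a<u_t(z)$ and let $\gamma>0$. Then, for all
large $n$,
\[
\EE[p_nz]\le m_n(t)-\gamma\quad\text{implies}\quad u_t(x^n_t)\ge a .
\]
\end{itemize}
Then there are a price $p\ne0$ and a family $x$ with $\int x\in C$ such that,
along a subsequence,
\begin{itemize}
\item[(i)] $\EE[pc]\le\liminf_n\EE[p_nc]$ for every $c\in\lz$;
\item[(ii)] for a.e.\ $t$, we have $u_t(x_t)\ge u_t(z)$ for every $z\in\lz$
with $\EE[pz]<\liminf_nm_n(t)$.
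\end{itemize}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $p_n$ has a biting limit $p$, with sets
$A_k$. For $c\in\lz$,
\[
\liminf_n\EE[p_nc]\ge\EE[p\,(c\wedge k)\ind{A_k^c}],
\]
and (i) follows as $k\to\infty$. For $z\in\lz$ and $\eps>0$, put
$z^k=\eps+(z\wedge k)\ind{A_k^c}$. By (P3) and the choice of $A_k$,
\begin{equation}\label{eq:test}
\lim_ku_t(z^k)=u_t(z+\eps),\qquad
\limsup_n\EE[p_nz^k]\le2\eps+\EE[pz]\quad\text{for each }k.
\end{equation}

\emph{The price is not zero.} By (b), the sequence $(x^n)$ is bounded in
$\el^1(\mu\otimes\PP)$. Choose $K$ so that
$\mu\{t:\EE[x^n_t]>K\}\le\eta/2$ for all $n$. Each of the sets
\[
S_n=\{t:m_n(t)\ge\eta,\ \EE[x^n_t]\le K\}
\]
has measure at least $\eta/2$, and so does $\limsup_nS_n$. Hence there is an
agent $t$ for whom (c) holds and $N=\{n:t\in S_n\}$ is infinite. By (K), some
forward convex combinations of $(x^n_t)_{n\in N}$ converge a.s.\ to a bundle
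$\hat x$ with $\EE[\hat x]\le K$.

Suppose that $p=0$, and take $z=\hat x$ and $\eps=\eta/4$ in \eqref{eq:test}.
For fixed $k$ and all large $n\in N$,
\[
\EE[p_nz^k]\le 3\eta/4\le m_n(t)-\eta/4 .
\]
By (c), for each $a<u_t(z^k)$ we have $u_t(x^n_t)\ge a$ for all large
$n\in N$. The set $\{z':\EE[z']\le K,\ u_t(z')\ge a\}$ is closed and convex,
so it contains $\hat x$. Thus $u_t(\hat x)\ge u_t(z^k)$ for all $k$, and
$u_t(\hat x)\ge u_t(\hat x+\eps)$. This contradicts \eqref{eq:nonsat}.

\emph{The allocation.} Forward convex combinations preserve almost sure
convergence. We can therefore apply (K) successively on $T\times\Omega$, on
$T$ and on $\Omega$, to find forward convex combinations with common weights
such that
\begin{itemize}
\item $\tilde x^n$ converges $\mu\otimes\PP$-a.e.\ to a family $x$;
\item $\EE[\tilde x^n_t]$ converges to a finite limit for a.e.\ $t$;
\item $\tilde Y_n\to Y\in C$ and $\tilde r_n\to0$ a.s.
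\end{itemize}
Fatou's lemma on $T$ gives $\int x\le Y$, so $\int x\in C$.

Fix $t$ outside a null set, so that (c) holds, $\tilde x^n_t\to x_t$ a.s.\
and $\sup_n\EE[\tilde x^n_t]<\infty$. Let $\EE[pz]<\liminf_nm_n(t)$, and
choose $\eps>0$ with $\EE[pz]+2\eps<\liminf_nm_n(t)$. Fix $k$ and
$a<u_t(z^k)$. By \eqref{eq:test} and (c), $u_t(x^n_t)\ge a$ for all large $n$.
By (P1) the same is true of $\tilde x^n_t$, and (P2) gives $u_t(x_t)\ge a$.
Hence $u_t(x_t)\ge\lim_ku_t(z^k)=u_t(z+\eps)\ge u_t(z)$.
\end{proof}

The limit may lose mass, both in prices and in consumption. The second lemma
shows that this does no harm.

\begin{lemma}\label{lem:close}
Let the profile be regular and let $\theta\in[0,1)$. Let $p\neq0$ be a price
with $W(p)<\infty$, and let $x$ be a family with $\int x\in C$. Suppose that,
for a.e.\ $t$, we have $u_t(x_t)\ge u_t(z)$ whenever
$\EE[pz]<i^\theta_t(p)$. Then $p>0$ a.s., and $(p,x,y)$ is a
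$\theta$-equilibrium for every plan $y$ with $\int y=\int x$.
\end{lemma}

\begin{proof}
Write $i_t=i^\theta_t(p)$. For a.e.\ $t$ we have $\EE[x_t]<\infty$. We also
have $\EE[px_t]\ge i_t$, since otherwise $x_t+\eps$ would cost less than
$i_t$ for small $\eps$, contrary to \eqref{eq:nonsat}. Therefore
\[
W(p)=\int_Ti_t\,d\mu\le\int_T\EE[px_t]\,d\mu=\int_T\EE[py_t]\,d\mu
\le\int_Tw_t(p)\,d\mu=W(p).
\]
It follows that $\EE[px_t]=i_t$ and $\EE[py_t]=w_t(p)$ for a.e.\ $t$.

Suppose that $i_t>0$, and choose $\eps>0$ with $\eps\EE[p]<i_t$. If
$\EE[pz]\le i_t$ and $0\le\lambda<1$, then $\lambda z+(1-\lambda)\eps$ costs
less than $i_t$. By (P3), $u_t(x_t)\ge u_t(z)$. Thus $x_t$ is optimal, and
$u_t(x_t)\ge u_t(\eps)>-\infty$.

Since $W(p)\ge\EE[p]>0$, the agents with $i_t>0$ have positive measure. Each
of them can afford $x_t+\ind{\{p=0\}}$, so (P4) forces $p>0$ a.s. An agent
with $i_t=0$ then has the budget set $\{0\}$, and $x_t=0$ is optimal.
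\end{proof}

\subsection{Equilibria with redistribution}

The next theorem makes no assumption on the distribution of wealth.

\begin{theorem}\label{thm:theta}
For every technology, every regular profile and every $\theta\in(0,1)$, there
is a $\theta$-equilibrium with a strictly positive price.
\end{theorem}

\begin{proof}
We may add a plan to the sequence in Definition~\ref{def:tech}, so assume
that $\int c^1=1$. Each $c^k$ belongs to $\el^1(\mu\otimes\PP)$, and we ignore
the null set of agents for whom some $c^k_t$ is not integrable. By
separability and martingale convergence, there are increasing finite
$\sigma$-algebras $\FF_n$ that generate $\FF$ up to null sets and satisfy
\begin{equation}\label{eq:approx}
\int_T\EE\big|c^k_t-\EE[c^k_t\mid\FF_n]\big|\,d\mu\le n^{-2}
\qquad\text{for }k\le n .
\end{equation}
Fix $n\ge2$. Let $\Delta_n$ be the finite-dimensional simplex of
$\FF_n$-measurable prices with $\EE[p]=1$. We construct an approximate supply
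and demand that are continuous in $p\in\Delta_n$ and measurable in $t$.

\emph{Supply.} Let $y_t(p)$ be the convex combination of $c^1_t,\dots,c^n_t$
with weights proportional to
\[
\Big(\EE[pc^k_t]-\max_{j\le n}\EE[pc^j_t]+\tfrac1n\Big)^+ ,\qquad k\le n.
\]
Put $v_t(p)=\EE[py_t(p)]$ and $V(p)=\int_Tv_t(p)\,d\mu$. Then $y(p)$ is a
plan, and
\begin{equation}\label{eq:supply}
v_t(p)\ge\max_{k\le n}\EE[pc^k_t]-\tfrac1n,\qquad
V(p)\ge1-\tfrac1n\ge\tfrac12 .
\end{equation}
Give agent $t$ the income $j_t(p)=(1-\theta)v_t(p)+\theta V(p)$.

\emph{Demand.} Let $\mathcal Z_n$ be the finite set of $\FF_n$-measurable
bundles with values in $\{0,\frac1n,\frac2n,\dots,n\}$. List it as
$z_1,z_2,\dots$ in decreasing order of $u_t$, breaking ties by a fixed
enumeration. This order is measurable in $t$ and does not depend on $p$. Put
\[
a_l=1\wedge\big(1-n(\EE[pz_l]-j_t(p))\big)^+,\qquad
\alpha_l=a_l\prod_{l'<l}(1-a_{l'}),\qquad
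x_t(p)=\sum_l\alpha_lz_l .
\]
If $z_l$ is affordable, then $a_l=1$ and all later weights vanish. The zero
bundle is affordable, so the weights sum to one. A bundle with positive
weight costs at most $j_t(p)+\frac1n$. Hence
$\EE[px_t(p)]\le j_t(p)+\frac1n$ and, by quasi-concavity,
\begin{equation}\label{eq:demand}
u_t(x_t(p))\ge u_t(z)\qquad
\text{for all $z\in\mathcal Z_n$ with $\EE[pz]\le j_t(p)$.}
\end{equation}

\emph{Market clearing.} The map
\[
\zeta(p)=\int x(p)-\EE\Big[\int y(p)\,\Big|\,\FF_n\Big]-\frac1n
\]
is continuous on $\Delta_n$ by dominated convergence. Its values are
$\FF_n$-measurable, and $\EE[p\,\zeta(p)]\le0$. By the finite-dimensional
Gale--Nikaid\^o--Debreu lemma \cite[Section 5.6]{Deb}, there is
$\bar p_n\in\Delta_n$ with $\zeta(\bar p_n)\le0$. Define
\[
p_n=\frac{\bar p_n}{V(\bar p_n)},\qquad
m_n(t)=\frac{j_t(\bar p_n)}{V(\bar p_n)},\qquad
x^n=x(\bar p_n),\qquad Y_n=\int y(\bar p_n).
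\]

\emph{The limit.} We check the hypotheses of Lemma~\ref{lem:limit}. Condition
(a) holds with $\eta=\theta$, because $V\ge\frac12$ and $m_n\ge\theta$.
Condition (b) holds with $r_n=\frac1n+|\EE[Y_n\mid\FF_n]-Y_n|$. Indeed, the
supply weights do not depend on $\omega$, so \eqref{eq:approx} gives
$\EE[r_n]\le2/n$.

For (c), let $z$ be bounded with $z\ge\eps>0$. Let $\hat z_n$ be
$\EE[z\mid\FF_n]$ rounded up to a multiple of $1/n$. For large $n$ we have
$\hat z_n\in\mathcal Z_n$. Since $p_n$ is $\FF_n$-measurable,
$\EE[p_n\hat z_n]\le\EE[p_nz]+2/n$. Moreover
$\eps\le\inf_{l\ge n}\hat z_l\uparrow z$, so (P1) and (P3) give
$\liminf_nu_t(\hat z_n)\ge u_t(z)$. Now (c) follows from \eqref{eq:demand}.

Take $p$, $x$ and the subsequence from the lemma. By (i) and
\eqref{eq:supply},
\[
\liminf_n\frac{v_t(\bar p_n)}{V(\bar p_n)}\ \ge\ \sup_k\EE[pc^k_t]=w_t(p).
\]
Each of these ratios has integral one over $T$, so $W(p)\le1$ by Fatou's
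lemma. Consequently
\[
\liminf_nm_n(t)\ge(1-\theta)w_t(p)+\theta\ge i^\theta_t(p).
\]
By (ii), Lemma~\ref{lem:close} applies and completes the proof.
\end{proof}

\subsection{A characterization of existence}

\begin{theorem}\label{thm:main}
For any technology, the following are equivalent.
\begin{enumerate}
\item The technology has no corners.
\item Every regular profile has an equilibrium with $p>0$ a.s.\ and
$W(p)<\infty$.
\item Every regular profile has an equilibrium.
\end{enumerate}
If these fail, there is a regular profile of logarithmic expected utilities,
with beliefs equivalent to $\PP$, that has no equilibrium.
\end{theorem}

\begin{proof}
The implication $2\Rightarrow3$ is trivial.

\medskip
{\bf $1\Rightarrow2$.}
Let $\theta_n=1/(n+1)$. By Theorem~\ref{thm:theta} there are
$\theta_n$-equilibria $(p_n,x^n,y^n)$, which we scale so that $W(p_n)=1$. Then
$\EE[p_n]\le1$. Put $m_n(t)=(1-\theta_n)w_t(p_n)+\theta_n$, and let $\delta$ be
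as in Definition~\ref{def:NC}. The agents outside
$B=\{t:w_t(p_n)\ge\delta/2\}$ have total wealth at most $\delta/2$, so
$\mu(B)>\delta$. Hence condition (a) of Lemma~\ref{lem:limit} holds with
$\eta=\delta/4$. Conditions (b) and (c) follow from market clearing and
optimality.

Take $p$, $x$ and the subsequence from the lemma. By (i),
\[
w_t(p)\le\liminf_nw_t(p_n)\le\liminf_nm_n(t),
\]
and $W(p)\le1$ by Fatou's lemma. Now apply Lemma~\ref{lem:close} with
$\theta=0$.

\medskip
{\bf $3\Rightarrow1$.}
Suppose that the technology has corners. We split the agents into groups,
each of which spends almost all its wealth on goods that the next group can
corner.

\emph{The groups.} For each $\delta\in(0,1)$, some pair $(p,B)$ violates
Definition~\ref{def:NC}. Since $W(p\wedge L)\uparrow W(p)$, we can take $p$
bounded, and then scale it so that $W(p)=1$. Put $\eps_n=16^{-n}$. Choose
inductively, for $n\ge1$, bounded prices $p_n$ with $W(p_n)=1$ and sets $B'_n$
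such that
\[
\int_{T\setminus B'_n}w_t(p_n)\,d\mu<\frac{\eps_n}2,\qquad
\int_{B'_n}w_t(p_j)\,d\mu<2^{-n}\frac{\eps_j}2\quad\text{for }j<n .
\]
The second requirement is met by taking $\mu(B'_n)$ small. The sets
$B_n=B'_n\setminus\bigcup_{m>n}B'_m$ are disjoint, and
\begin{equation}\label{eq:groups}
\int_{T\setminus B_n}w_t(p_n)\,d\mu<\eps_n .
\end{equation}
Let $B_0$ consist of the remaining agents. By \eqref{eq:support} and
solidity, for $n\geq1$ there is a plan $y^n$ such that $X_n=\int_{B_n}y^n$ is
bounded and $\kappa_n=\EE[p_nX_n]>1-\eps_n$. Then $\nu_n=p_nX_n/\kappa_n$ is a
bounded probability density.

For $n\ge0$ and $t\in B_n$, define
\[
\delta_n=2^{-n-1},\qquad Z_t=(1-\delta_n)\nu_{n+1}+\delta_n,\qquad
u_t(x)=\EE[Z_t\log x].
\]
This profile is regular by Example~\ref{ex:EU}. Suppose that it has an
equilibrium $(p,x,y)$, and put $X=\int x=\int y\in C$.

\emph{Demand.} We have $\EE[x_t]<\infty$ for a.e.\ $t$, so $p\ne0$ by
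\eqref{eq:nonsat}. Hence $w_t:=w_t(p)$ is positive on a set of positive
measure. For a.e.\ such agent $u_t(x_t)$ is finite, and it follows that $p>0$
a.s. For such an agent let $z=w_tZ_t/p$, which is affordable. The inequality
$\log s\ge1-1/s$ gives
\[
u_t(z)-u_t(x_t)=\EE[Z_t\log(z/x_t)]\ge1-\EE[px_t]/w_t\ge0,
\]
and the first inequality is strict unless $x_t=z$. Thus $px_t=w_tZ_t$. This
also holds when $w_t=0$.

Put $v_n=\int_{B_n}w_t\,d\mu$ and $s_n=(1-\delta_n)v_n$. Integrating over
agents, we get
\begin{equation}\label{eq:spend}
pX=\sum_{n\ge0}s_n\nu_{n+1}+R,\qquad\text{where }R=\sum_{n\ge0}\delta_nv_n .
\end{equation}
The left side is finite a.s., and some $v_n$ is positive. Therefore
$0<R<\infty$, $X>0$ a.s., and $v_n\le2^{n+1}R$.

\emph{A lower bound.} Let $I_n=\EE[\nu_nX_n/X]$. The group $B_{n+1}$ could
produce $X_{n+1}$, so \eqref{eq:spend} gives
\begin{equation}\label{eq:option}
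v_{n+1}\ge\EE[pX_{n+1}]\ge s_nI_{n+1}.
\end{equation}
By the Cauchy--Schwarz inequality and $\EE[p_nX]\le W(p_n)=1$,
\[
\kappa_n^2\le\EE[p_nX_n^2/X]\;\EE[p_nX]\le\kappa_nI_n .
\]
Hence $v_{n+1}\ge(1-\delta_n)(1-\eps_{n+1})v_n$. The product of these factors
is positive, so
\begin{equation}\label{eq:lower}
\liminf_nv_n>0 .
\end{equation}

\emph{An upper bound.} Fix $n$, and let $Y\le X$ be the integral of $y$ over
$B_0\cup\dots\cup B_n$. By profit maximization and \eqref{eq:spend},
\begin{equation}\label{eq:balance}
v_0+\dots+v_n=\EE[pY]
=\sum_{m\ge0}\Big(s_m\EE[\nu_{m+1}Y/X]+\delta_mv_m\EE[Y/X]\Big).
\end{equation}
For $m<n$, the $m$th term is at most $v_m$. For $m\ge n$, the producers of
$Y$ lie outside $B_{m+1}$, so $\EE[p_{m+1}Y]\le\eps_{m+1}$ by
\eqref{eq:groups}. The Cauchy--Schwarz inequality gives
\[
\EE[\nu_{m+1}Y/X]\le
\Big(I_{m+1}\,\frac{\EE[p_{m+1}Y^2/X]}{\kappa_{m+1}}\Big)^{1/2}
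\le(2\eps_{m+1}I_{m+1})^{1/2}.
\]
Together with \eqref{eq:option}, this yields
\[
s_m\EE[\nu_{m+1}Y/X]\le(2\eps_{m+1}v_mv_{m+1})^{1/2}\le2^{-m}R .
\]
Cancelling $v_0+\dots+v_{n-1}$ in \eqref{eq:balance}, we obtain
\[
v_n\le\sum_{m\ge n}\big(2^{-m}R+\delta_mv_m\big).
\]
The right side tends to zero, which contradicts \eqref{eq:lower}.
\end{proof}

\begin{remark}
In an exchange economy of logarithmic agents, an equilibrium distribution of
wealth is an invariant measure of the Markov kernel that sends a buyer to the
owners of what she buys. The absence of corners then resembles Doeblin's
condition. The construction above is modelled on the classical transient
renewal chain that has no invariant measure.
\end{remark}

\begin{remark}
The existence proof uses (P4) only through \eqref{eq:nonsat}, except in the
last paragraph of the proof of Lemma~\ref{lem:close}. So if \eqref{eq:nonsat}
replaces (P4), a technology without corners still gives a price $p\ne0$ at
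which markets clear, budgets balance, and a.e.\ agent with positive wealth
optimizes. This covers agents who care about only part of $\Omega$, as in
overlapping-generations models.
\end{remark}

\section{Applications}

\subsection{Investors with access to different markets}

Let $T$ be finite, so that there are no corners. Agent $t$ has a random
endowment $e_t\in\lz$ and one unit of capital. She can invest the capital in
her own exogenous semimartingale market, which may be incomplete. Assume that
each of these markets has an equivalent local martingale measure. Let $K_t$
be the solid hull of the terminal values of her non-negative wealth
processes. By \cite[Proposition 3.1]{KS99}, $K_t$ is convexly compact and
contains $1$.

Finite sums of convexly compact sets are convexly compact, by (K), and finite
sums of solid sets are solid. Hence $C_t=[0,e_t]+K_t$ is a technology, and
Theorem~\ref{thm:main} gives the following.

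\begin{corollary}
For every regular profile, the market in which these agents exchange their
terminal wealth has an equilibrium with a strictly positive state-price
density.
\end{corollary}

For one expected-utility maximizer without endowment, this is the existence
of an optimal terminal wealth together with a supporting deflator. The second
condition in \eqref{eq:EU} is then a form of the finiteness of the dual value
function assumed in \cite{KS03}.

\subsection{The Inada condition at infinity}

Let $U:(0,\infty)\to\R$ be concave and strictly increasing, with right
derivative $U'$. A \emph{$U$-economy} is an exchange economy without corners
in which $\be=1$ and $u_t(x)=\EE[Z_tU(x)]$. Here $Z$ is a family, and each
$Z_t$ is bounded and bounded away from zero.

\begin{theorem}\label{thm:inada}
Every $U$-economy has an equilibrium if and only if $U'(\infty)=0$.
\end{theorem}

\begin{proof}
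Sufficiency follows from Example~\ref{ex:EU} and Theorem~\ref{thm:main}.
Suppose that $a=U'(\infty)>0$. As in the thin markets of \cite{Zam,OZ}, we
make different agents want different small sets of states.

Let $T=\Omega=\R/\mathbb Z$ with Lebesgue measure, and let $e_t=1$. Choose
dense open sets $\Omega=G_0\supseteq G_1\supseteq\cdots$ with
$\PP[G_k]\le4^{-k}$. Put
\[
b_k=\frac{k+1}4,\qquad \rho_k=\frac{k+1}{k+2}\cdot\frac a{U'(b_k)} .
\]
Then $\rho_k\uparrow1$ and $\rho_kU'(b_k)<a$. Let $Z_t=\rho_k$ on
$(G_k\setminus G_{k+1})+t$, and $Z_t=1$ on the remaining null set.

Suppose that $(p,x,y)$ is an equilibrium. Then $p\ne0$, since otherwise
$x_t+1$ would be affordable and better. So all agents have the wealth
$\EE[p]\in(0,\infty)$ and finite utility. It follows that $p>0$ a.s.,
$y_t=1$ and $\int x=1$.

If $\PP[J]>0$ and $G$ is dense and open, then $\PP[J\cap(G+t)]>0$ for a.e.\
$t$. Indeed, let $N$ be the set of exceptional $t$. The function
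$g\mapsto\PP[N\cap(J-g)]$ is continuous and non-negative, and its integral
over $G$ is zero. It therefore vanishes identically, and its integral
$\PP[N]\PP[J]$ is zero. Applying this to countably many pairs, we find that
for a.e.\ $t$,
\begin{equation}\label{eq:steinhaus}
\PP[\{p<s\}\cap(G_j+t)]>0\quad
\text{for all $j$ and all $s$ with $\PP[p<s]>0$.}
\end{equation}

Fix such a $t$ for which $x_t$ is optimal. We claim that $x_t\le b_k$ a.s.\
on $(G_k\setminus G_{k+1})+t$. Otherwise this set has a non-null subset $H$
on which $x_t\ge b_k+\gamma$ for some $\gamma>0$, and on which the essential
infimum $s$ of $p$ is positive. Choose $\lambda>1$ and $j>k$ with
$\rho_ja>\lambda\rho_kU'(b_k)$. By \eqref{eq:steinhaus}, the set
$J=\{p<\lambda s\}\cap(G_j+t)$ is non-null, and it is disjoint from $H$.
Decrease $x_t$ by $\gamma$ on $H$, and increase it by
$\gamma\PP[H]/(\lambda\PP[J])$ on $J$. The cost does not rise, and utility
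rises by at least
\[
\gamma\,\PP[H]\big(\rho_ja/\lambda-\rho_kU'(b_k)\big)>0 .
\]
This contradiction proves the claim. Thus
$\EE[x_t]\le\sum_kb_k4^{-k}=4/9$ for a.e.\ $t$, contrary to $\int x=1$.
\end{proof}

\subsection{The spaces $\el^r$}

For $0\le r<\infty$, an \emph{$\el^r$-economy} is an exchange economy without
corners in which $\be\in\el^r$ and the utilities $u_t:\el^r_+\to\R$ are
continuous, quasi-concave, strictly increasing and measurable in $t$.
Equilibrium is defined as before, with $\el^r_+$ as the consumption set and
with prices in $\lz$.

\begin{theorem}
Every $\el^r$-economy has an equilibrium if and only if $r<1$.
\end{theorem}

\begin{proof}
For $r\ge1$, take $U(\xi)=\xi$ in the proof of Theorem~\ref{thm:inada}. The
utilities are continuous on $\el^r$, and that proof uses only bounded changes
of $x_t$. The case $r=0$ is contained in Theorem~\ref{thm:main}.

Let $0<r<1$. Extend $u_t$ to $\lz$ by $u_t(x)=\sup_ku_t(x\wedge k\be)$. The
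extension satisfies (P1) because truncation is monotone and concave. It
satisfies (P3) by dominated convergence in $[0,k\be]$. Take
$q=(1+\be)^{r-1}$, so that $W(q)=\EE[q\be]<\infty$. H\"older's inequality
gives
\[
\EE[x^r\ind A]\le\EE[qx]^r\;\EE[(1+\be)^r\ind A]^{1-r}.
\]
Each set $\{x:\EE[qx]\le K\}$ is therefore contained in $\el^r_+$, and on it
convergence in probability implies convergence in $\el^r$. This gives (P2),
and (P4) follows from $u_t(x+h)\ge u_t(x+h\wedge\be)>u_t(x)$.
Theorem~\ref{thm:main} now provides an equilibrium. Since
$\int x\le\be$, we have $\EE[qx_t]<\infty$, and so $x_t\in\el^r_+$, for
a.e.\ $t$.
\end{proof}

\subsection{Non-convex preferences}

Aumann's theorem does not require convex preferences. As in \cite{KS16,KS17},
this feature can be recovered when there are enough agents. An atomless space
$(T,\mathcal T,\mu)$ is \emph{saturated} if it has the following property
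\cite{KeS}. Let $\mathcal X$ and $\mathcal Y$ be Polish spaces and let
$F:T\to\mathcal X$ be measurable. Then every probability on
$\mathcal X\times\mathcal Y$ whose first marginal is the law of $F$ is the
law of $(F,f)$ for some measurable $f:T\to\mathcal Y$. Atomless Loeb spaces
are examples.

We replace (P2) by the following condition.
\begin{itemize}
\item[(P2$^*$)] $u_t(x)\ge\liminf_nu_t(x_n)$ whenever $(qx_n)$ is bounded in
$\el^1$ and has the biting limit $qx$.
\end{itemize}
If $\Omega$ is countable, biting convergence implies pointwise convergence.
In that case (P2$^*$) holds for every utility that is continuous in the
product topology.

\begin{theorem}
Let $\mu$ be saturated. Theorems~\ref{thm:theta} and~\ref{thm:main} remain
true if, in the definition of regularity, quasi-concavity is dropped and
{\rm(P2)} is replaced by {\rm(P2$^*$)}.
\end{theorem}

\begin{proof}
Conditions (P1) and (P2) imply (P2$^*$). Indeed, by Mazur's lemma on the sets
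$\Omega\setminus A_k$, a biting limit is a limit in probability of forward
convex combinations. The logarithmic counterexample therefore belongs to the
new class. In the existence proof, quasi-concavity and (P2) were used in
three places.

The first is \eqref{eq:demand}. After finding $\bar p_n$, use Lyapunov's
theorem to replace $x(\bar p_n)$ by a family with the same integral, in which
a.e.\ agent receives one of the bundles $z_l$ with $\alpha_l>0$. This family
satisfies \eqref{eq:demand} at $\bar p_n$.

The second is the proof that $p\ne0$ in Lemma~\ref{lem:limit}. There we take
$\hat x$ to be the biting limit of a subsequence of $(x^n_t)_{n\in N}$, and
apply (P2$^*$).

The third is the construction of $x$ in the same lemma. Give the order
intervals $[0,k]\subseteq\el^1$ their weak topologies, which are compact and
metrizable. Let $d$ be a metric for the compact space
$\mathcal Y=[0,\infty]\times\prod_k[0,k]$, and put
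\[
f_n(t)=\big(\EE[x^n_t],\,(x^n_t\wedge k)_{k}\big),\qquad F=(f_n)_n .
\]
Along a subsequence, the laws of $(F,f_n)$ converge to some $\sigma$. The
first marginal is fixed, so by Lusin's theorem the integrals also converge
for bounded functions that are measurable in the first variable and
continuous in the second. Apply this to
$(s,v)\mapsto\inf_{n\ge N}d(v,s_n)$ for each $N$. It shows that, for
$\sigma$-a.e.\ $(s,v)$, the point $v$ is a cluster point of the sequence $s$.
By saturation, there is a measurable $f=(b,(\xi^k)_k)$ such that $(F,f)$ has
law $\sigma$. Then $f(t)$ is a cluster point of $(f_n(t))$ for a.e.\ $t$.
Also $\int_T b\,d\mu<\infty$, because $(x^n)$ is bounded in
$\el^1(\mu\otimes\PP)$.

By separability, the $\xi^k$ have jointly measurable versions. They increase
with $k$, and we put $x=\sup_k\xi^k$. Along the subsequence,
$\int(x^n\wedge k)\to\int\xi^k$ weakly in $\el^1$. The set $C$ is solid and
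weakly closed, so condition (b) of Lemma~\ref{lem:limit} gives
$\int\xi^k\in C$. Letting $k\to\infty$, we get $\int x\in C$.

For a.e.\ $t$ there is a subsequence along which $\EE[x^n_t]$ is bounded,
$x^n_t\wedge k\to\xi^k_t$ weakly for each $k$, and $x^n_t$ has a biting
limit. This subsequence is uniformly integrable outside each of its biting
sets, so the limit is $\sup_k\xi^k_t=x_t$. By (P2$^*$), $u_t(x_t)\ge a$
whenever $u_t(x^n_t)\ge a$ for all large $n$. This is all that the proof of
Lemma~\ref{lem:limit}(ii) requires.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMM} A.~Araujo, V.~F. Martins-da-Rocha and P.~K. Monteiro,
Equilibria in reflexive Banach lattices with a continuum of agents,
\emph{Econom. Theory} 24 (2004), 469--492.

\bibitem{AM} A.~Araujo and P.~K. Monteiro, Equilibrium without uniform
conditions, \emph{J. Econom. Theory} 48 (1989), 416--427.

\bibitem{Aum} R.~J. Aumann, Existence of competitive equilibria in markets
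with a continuum of traders, \emph{Econometrica} 34 (1966), 1--17.

\bibitem{Bal} E.~J. Balder, New sequential compactness results for spaces of
scalarly integrable functions, \emph{J. Math. Anal. Appl.} 151 (1990), 1--16.

\bibitem{Bew72} T.~F. Bewley, Existence of equilibria in economies with
infinitely many commodities, \emph{J. Econom. Theory} 4 (1972), 514--540.

\bibitem{Bew91} T.~F. Bewley, A very weak theorem on the existence of
equilibria in atomless economies with infinitely many commodities, in
\emph{Equilibrium Theory in Infinite Dimensional Spaces}, Springer, 1991.

\bibitem{BS} W.~Brannath and W.~Schachermayer, A bipolar theorem for
$L^0_+(\Omega,\FF,\PP)$, in \emph{S\'eminaire de Probabilit\'es XXXIII},
Springer, 1999, 349--354.

\bibitem{BC} J.~K. Brooks and R.~V. Chacon, Continuity and compactness of
measures, \emph{Adv. Math.} 37 (1980), 16--26.

\bibitem{Bur} J.~L. Burke, On the existence of price equilibria in dynamic
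economies, \emph{J. Econom. Theory} 44 (1988), 281--300.

\bibitem{Dan} R.-A. Dana, Existence and uniqueness of equilibria when
preferences are additively separable, \emph{Econometrica} 61 (1993), 953--957.

\bibitem{Deb} G.~Debreu, \emph{Theory of Value}, Wiley, 1959.

\bibitem{DS} F.~Delbaen and W.~Schachermayer, A general version of the
fundamental theorem of asset pricing, \emph{Math. Ann.} 300 (1994), 463--520.

\bibitem{JL} H.~S. Jang and S.~Lee, Equilibria in a large production economy
with an infinite dimensional commodity space and price dependent preferences,
arXiv:1904.07444.

\bibitem{KLS} I.~Karatzas, J.~P. Lehoczky and S.~E. Shreve, Existence and
uniqueness of multi-agent equilibrium in a stochastic, dynamic
consumption/investment model, \emph{Math. Oper. Res.} 15 (1990), 80--128.

\bibitem{KeS} H.~J. Keisler and Y.~Sun, Why saturated probability spaces are
necessary, \emph{Adv. Math.} 221 (2009), 1584--1607.

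\bibitem{KS16} M.~A. Khan and N.~Sagara, Relaxed large economies with
infinite-dimensional commodity spaces: the existence of Walrasian equilibria,
\emph{J. Math. Econom.} 67 (2016), 95--107.

\bibitem{KS17} M.~A. Khan and N.~Sagara, Fatou's lemma, Galerkin
approximations and the existence of Walrasian equilibria in infinite
dimensions, \emph{Pure Appl. Funct. Anal.} 2 (2017); arXiv:1610.04776.

\bibitem{KY} M.~A. Khan and N.~C. Yannelis, Equilibria in markets with a
continuum of agents and commodities, in \emph{Equilibrium Theory in Infinite
Dimensional Spaces}, Springer, 1991.

\bibitem{Kom} J.~Koml\'os, A generalization of a problem of Steinhaus,
\emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 217--229.

\bibitem{KS99} D.~Kramkov and W.~Schachermayer, The asymptotic elasticity of
utility functions and optimal investment in incomplete markets,
\emph{Ann. Appl. Probab.} 9 (1999), 904--950.

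\bibitem{KS03} D.~Kramkov and W.~Schachermayer, Necessary and sufficient
conditions in the problem of optimal investment in incomplete markets,
\emph{Ann. Appl. Probab.} 13 (2003), 1504--1516.

\bibitem{MdR} V.~F. Martins-da-Rocha, Equilibria in large economies with a
separable Banach commodity space and non-ordered preferences,
\emph{J. Math. Econom.} 39 (2003), 863--889.

\bibitem{Mas} A.~Mas-Colell, The price equilibrium existence problem in
topological vector lattices, \emph{Econometrica} 54 (1986), 1039--1053.

\bibitem{MZ} A.~Mas-Colell and W.~R. Zame, Equilibrium theory in infinite
dimensional spaces, in \emph{Handbook of Mathematical Economics}, Vol.~IV,
North-Holland, 1991.

\bibitem{OZ} J.~M. Ostroy and W.~R. Zame, Nonatomic economies and the
boundaries of perfect competition, \emph{Econometrica} 62 (1994), 593--633.

\bibitem{Pod} K.~Podczeck, Markets with infinitely many commodities and a
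continuum of agents with non-convex preferences, \emph{Econom. Theory} 9
(1997), 385--426.

\bibitem{TY} R.~Tourky and N.~C. Yannelis, Markets with many more agents than
commodities: Aumann's ``hidden'' assumption, \emph{J. Econom. Theory} 101
(2001), 189--221.

\bibitem{Wil} C.~A. Wilson, Equilibrium in dynamic models with an infinity of
agents, \emph{J. Econom. Theory} 24 (1981), 95--111.

\bibitem{Zam} W.~R. Zame, Markets with a continuum of traders and infinitely
many commodities, working paper, SUNY at Buffalo, 1986.

\bibitem{Zit} G.~\v Zitkovi\'c, Convex compactness and its applications,
\emph{Math. Financ. Econ.} 3 (2009), 1--12; arXiv:0709.2730.

\end{thebibliography}

\end{document}
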